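\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Ss}{\mathcal S}
\newcommand{\J}{\mathcal J}
\newcommand{\mm}{\mathfrak m}
\newcommand{\metr}{\mathsf g}
\newcommand{\al}{\widetilde\alpha}
\newcommand{\tf}{\widetilde f}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{center}
{\LARGE\bf Heat kernel asymptotics at the cut locus for generic Riemannian and sub-Riemannian structures of any dimension\par}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a generic metric on an $n$-manifold, the heat kernel from a given point behaves at every other point like $Ct^{-n/2-\beta}|\log t|^m e^{-d^2/4t}$, with $(\beta,m)$ in a finite list depending only on $n$. We find the largest entry of this list in every dimension. For $n\ge77$ it is $(r/4,0)$, where $r$ is the largest integer with $r(r+1)(r+5)\le 6n$. Below $77$ there are exceptions, among them a squared logarithm in dimensions $44$ to $47$. We also give the whole list for $n\le29$, and its upper part for large $n$. Every entry occurs on an open set of metrics. Away from abnormal minimizers, the same lists hold for every bracket-generating distribution.
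\end{abstract}

{\small {\bf MSC classes}: 58J35 $\cdot$ 53C17 $\cdot$ 58K40 $\cdot$ 14B05}

{\small {\bf Keywords}: heat kernel asymptotics, cut locus, generic metrics, singularities of minima.}

\section{Introduction}

Let $M$ be a connected manifold of dimension $n\ge2$, carrying a bracket-generating distribution $\D$ of constant rank, a complete metric $\metr$ on $\D$, and a smooth volume. The case $\D=TM$ is the Riemannian one. We write $d$ for the distance and $p_t$ for the heat kernel of the divergence of the horizontal gradient. A pair of distinct points is \emph{regular} if every minimizer joining them is strongly normal, that is, has no abnormal subarc. The pair has \emph{type} $(\beta,m)$ if, for some $C>0$,
\[
p_t(q_1,q_2)=\frac{C+o(1)}{t^{n/2+\beta}}\,|\log t|^m\,e^{-d^2(q_1,q_2)/4t}\qquad(t\to0).
\]
Types are ordered lexicographically, and we abbreviate $(\beta,0)$ to $\beta$.

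Off the cut locus a regular pair has type $0$ \cite{BA}. At a cut point, the method of Molchanov \cite{Mol}, developed in \cite{BBN,NS}, turns $p_t$ into a Laplace integral. For special metrics the phase of this integral is essentially arbitrary \cite{Bel,NS}. For generic ones, Barilari, Boscain, Charlot and Neel \cite{BBCN} proved that only the types $0$, $\frac14$, $\frac13$ occur in Riemannian dimension $n\le5$.\footnote{The last value is misprinted as $1/6$ in their list for generic Riemannian metrics. Their general formula for singular points of type $(1,5)$ gives $1/3$.} They also treated pairs of nearby points in 3D contact and 4D quasi-contact structures. Their Riemannian argument uses the list of generic Lagrangian singularities up to dimension five. Buchner \cite{Buc} described the generic cut locus up to dimension six. For Laplace integrals, Vasil'ev \cite{Vas} classified the minima of codimension up to $16$ and studied their exponents; the corresponding values in our tables go back to him.

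Here we remove the restriction on the dimension, on the distribution, and on the distance between the points.

\subsection{The Riemannian case}

A property is \emph{generic} if it holds on a residual set of complete metrics in the Whitney $C^\infty$ topology. In Section \ref{s:types} we define a finite set of types $\Ss_l$ for each integer $l$, by means of minima of codimension at most $l$.

\begin{theorem}\label{t:list}
Let $\D=TM$ and $q_1\in M$.
\begin{itemize}
\item[(i)] For a generic metric, every pair $(q_1,q_2)$ with $q_2\neq q_1$ has a type in $\Ss_n$, and every pair of distinct points has a type in $\Ss_{2n}$. If $M$ is closed, this holds on an open dense set of metrics.
\item[(ii)] Each element of $\Ss_n$ is the type of some pair $(q_1,q_2)$ for all metrics in a nonempty open set.
\end{itemize}
\end{theorem}

The main problem is to compute these sets. Put
\[
c_r=\frac{r(r+1)(r+5)}6,\qquad c_0,c_1,c_2,\ldots=0,\,2,\,7,\,16,\,30,\,50,\,77,\,112,\,156,\,210,\,275,\ldots
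\]

\begin{theorem}\label{t:max}
For $n\ge77$, the largest element of $\Ss_n$ is $r/4$, with no logarithm, where $c_r\le n<c_{r+1}$. For $n\le76$ it is as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
n&2\text{--}3&4\text{--}5&6&7\text{--}8&9\text{--}11&12\text{--}15&16\text{--}20&21\text{--}23\\
\max\Ss_n&\frac14&\frac13&\frac38&\frac12&(\frac12,1)&\frac7{12}&\frac34&(\frac34,1)\\ \hline
n&24\text{--}26&27\text{--}29&30\text{--}40&41\text{--}43&44\text{--}47&48\text{--}49&50\text{--}70&71\text{--}76\\
\max\Ss_n&\frac79&\frac56&1&(1,1)&(1,2)&\frac{37}{36}&\frac54&(\frac54,1)
\end{array}
\]
\end{theorem}

\begin{theorem}\label{t:29}
For $n\le29$, the set $\Ss_n$ consists of the types $\frac12-\frac1{2q}$ with $0\le 2q-2\le n$, and of those types below whose least dimension is at most $n$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccccc}
\text{least }n&7&9&12&16&18&21&23&24&26&27&28\\ \hline
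\text{types}&\frac12&(\frac12,1)&\frac7{12}&\frac58,\frac34&\frac23&\frac{13}{20},(\frac34,1)&\frac{11}{16}&\frac79&\frac{17}{24}&\frac7{10},\frac{19}{24},\frac56&\frac{11}{14}
\end{array}
\]
\end{theorem}

For $n\le5$ this is the list of \cite{BBCN}.

\subsection{The sub-Riemannian case}

The answer does not depend on the distribution.

\begin{theorem}\label{t:sr}
Let $\D$ be any bracket-generating distribution of constant rank, and $q_1\in M$. For a generic metric on $\D$, every regular pair $(q_1,q_2)$ has a type in $\Ss_n$, and every regular pair has a type in $\Ss_{2n}$. Each element of $\Ss_n$ is the type of some regular pair $(q_1,q_2)$ for all metrics in a nonempty open set.
\end{theorem}

All pairs of distinct points are regular in the contact case, and also for generic structures of rank at least three \cite{CJT}. Theorems \ref{t:29} and \ref{t:sr} give at once a global counterpart to the local results of \cite{BBCN}.

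\begin{corollary}
For a generic 3D contact metric, any two distinct points have type $0$, $\frac14$, $\frac13$ or $\frac38$. For a generic metric on a 4D quasi-contact distribution, any regular pair has one of these types, or type $\frac25$ or $\frac12$.
\end{corollary}

\subsection{Techniques}

A minimizer determines a nonnegative germ in $n-1$ variables, and conformal changes of the metric move its jets freely. This reduces Theorems \ref{t:list} and \ref{t:sr} to transversality, as in \cite{Buc}, and to a construction of metrics with a prescribed germ. Germs were prescribed in \cite{Bel,NS} for Riemannian and contact structures. We need any distribution, and a transversal unfolding as well.

Theorems \ref{t:max} and \ref{t:29} are statements about the codimension of sets of minima. A minimum of corank $r$ costs $c_r$ conditions and usually has type $r/4$. We must show that a larger type is too expensive, and no classification is available for this. We use three sources of conditions. Nonnegativity forces cubic terms to vanish at real zeros on successive blow-ups. Glaeser's inequality confines the tangent vectors of a family of minima to an ideal of small log canonical threshold. Finally, Teissier's inequality for hyperplane sections, proved in \cite{Loe,DM}, combines with Green's restriction theorem to give conditions in all degrees.

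\subsection{Complementary results}

In high dimension we also obtain all the types with $\beta\ge\frac14(3n)^{1/3}+O(1)$. The largest is $\frac14(6n)^{1/3}+O(1)$.

\begin{theorem}\label{t:top}
Let $b$ be a sufficiently large integer. If $n\le c_b+c_{b-2}$, the elements of $\Ss_n$ with $\beta\ge b/4$ are exactly the types $r/4$ with $r\ge b$ and $c_r\le n$. If $n\ge c_b+c_{b-2}+b$, then $(b/4,1)\in\Ss_n$.
\end{theorem}

Our results are pointwise, and Theorem \ref{t:max} cannot be made uniform in $q_2$ in every dimension.

\begin{proposition}\label{p:unif}
Let $n=25$ or $26$, so that $\max\Ss_n=\frac79$. For an open set of metrics there are $c>0$ and points $q_2(t)$, converging to a point $q_2\ne q_1$, with $p_t(q_1,q_2(t))\ge c\,t^{-n/2-4/5}e^{-d^2(q_1,q_2(t))/4t}$ for small $t$.
\end{proposition}

We do not determine the best uniform exponent, nor the whole of $\Ss_n$ for $n\ge30$. We do not claim that every element of $\Ss_{2n}$ occurs when both points move.

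\section{(Sub)-Riemannian geometry and minima}

\subsection{Types and codimension}\label{s:types}

Except for those coming from the distance, our germs are real analytic and algebraic. Let $g\ge0$ be a nonzero germ on $(\R^s,0)$ with $g(0)=0$. On a resolution of $g$, call a prime divisor $D$ \emph{real} if it has real points over the origin, and let $A(D)-1$ be the order of the Jacobian along $D$. Let $\lambda=\lambda(g)$ be the minimum of $A(D)/\ord_Dg$ over real divisors. Let $m+1$ be the largest number of minimizing divisors through a real point over the origin. On a small neighbourhood, for $a>0$ smooth, one has \cite[Vol.~II, \S7]{AGV}
\[
\int a\,e^{-g/t}\sim C\,t^{\lambda}|\log t|^m,\quad C>0,\qquad\quad \int g^{-\sigma}\asymp(\lambda-\sigma)^{-m-1}\quad(\sigma\uparrow\lambda).
\]
For $g=0$ we put $\lambda=m=0$. The \emph{type} of $g$ is $(s/2-\lambda,m)$. It is unchanged when $g$ is replaced by a comparable function, or when the square of a new variable is added. By resolution in families and Noetherian induction, a semialgebraic family of germs splits into finitely many semialgebraic pieces of constant type.

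Suppose the Hessian of a nonnegative germ has rank $k$ and corank $s$. Take linear coordinates $(u,y)$ in which its kernel is $\{u=0\}$. By the splitting lemma the germ is equivalent to $|u|^2+g(y)$, where the \emph{reduced germ} $g$ is its restriction to the submanifold $X$ on which the $u$-derivatives vanish. Nonnegativity forces $g$ to have order at least four. Among critical points, this amounts to $\binom{s+1}2+\binom{s+2}3=c_s$ conditions. The quartic part of $g$ is the \emph{reduced quartic}. It is a free parameter of the $4$-jet.

Fix $l$ and a large even $N$. A germ with Milnor number $\mu\le N-2$ is determined up to coordinates by its $(N-1)$-jet. If it is nonnegative, it is therefore at least $|x|^N$ near $0$. The jets with $\mu>N-2$ have codimension greater than $l$ for large $N$ \cite{Tou}. Let $\J_r$ be the space of polynomials in $r$ variables of order at least $4$ and degree at most $N$. A \emph{minimum of corank $r$} is an element of $\J_r$ that is nonnegative near $0$ and has $\mu\le N-2$. Its type satisfies $r/4\le\beta<r/2$ if $r\ge1$.

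For a semialgebraic set of minima, $\kappa$ always denotes its codimension in $\J_r$, and $c_r+\kappa$ is its \emph{total codimension}. \emph{We define $\Ss_l$ as the set of types $\theta$ such that, for some $r$, the minima of corank $r$ and type $\theta$ have total codimension at most $l$.} This set is finite and does not depend on the large integer $N$.

To bound $\kappa$ we cut the set into finitely many smooth pieces and choose auxiliary points semialgebraically. We count conditions with the point fixed, and then subtract its parameters. Conditions on successive groups of coefficients add up. We use freely that a nonnegative germ has a Newton polyhedron with even vertices, and satisfies Glaeser's inequality $|\nabla g|^2\lesssim g$.

\subsection{The germ of a minimizer}\label{s:germ}

Let $\gamma$ be a strongly normal minimizer of length $L$ from $q_1$ to $q_2$, and let $d_i=d(q_i,\cdot)$. An interior point $z$ cuts $\gamma$ into two arcs. Each is the only minimizer between its ends, and is neither abnormal nor conjugate \cite{ABB}. Near $(q_1,z)$ and $(z,q_2)$ the distance is thus smooth, and equals the length of the nearby normal geodesic. This persists for nearby metrics.

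Put $\Phi=d_1+d_2$. Since $|\nabla d_i|=1$, the field $Y=\nabla d_1-\nabla d_2$ satisfies $Y\Phi=0$, and it equals $2\dot\gamma$ along $\gamma$. So, if $S$ is a hypersurface crossing $\gamma$ transversally at an interior point, the germ
\[
f_\gamma=\Phi|_S-L\ \ge0
\]
does not depend on $S$, up to a change of coordinates.

\begin{lemma}\label{l:heat}
Let $(q_1,q_2)$ be regular, and suppose every $f_\gamma$ has finite Milnor number. Then there are finitely many minimizers, and the type of the pair is the largest type of the $f_\gamma$.
\end{lemma}

\begin{proof}
Let $h=\frac12(d_1^2+d_2^2)$, and let $U$ be a small neighbourhood of the compact set of midpoints. By \cite[Theorem 27]{BBN} and \cite{NS}, there are $\eps>0$ and a smooth $a>0$ with
\begin{equation}\label{e:mol}
p_t(q_1,q_2)=t^{-n}\int_U e^{-h/t}\,(a+O(t))+O\big(e^{-(L^2+\eps)/4t}\big),
\end{equation}
locally uniformly on compact sets of regular pairs. Near a midpoint, use as coordinates $d_1-d_2$ and the projection to $S$ along $Y$. Then $4h=L^2+(d_1-d_2)^2+2Lf_\gamma+f_\gamma^2$, and $f_\gamma$ may be taken to be a polynomial with an isolated zero. So the midpoints are isolated. One of type $(\beta,m)$ contributes a positive multiple of $t^{-n+1/2+(n-1)/2-\beta}|\log t|^me^{-L^2/4t}$.
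\end{proof}

\section{Technical lemmas}

\subsection{Lower bounds for $\lambda$}

The minimal exponent $\al(g)$ is minus the largest root of $b_g(s)/(s+1)$, where $b_g$ is the local Bernstein--Sato polynomial. We put $\al(0)=0$. We use the following facts \cite{Kol,Sai,MP}.
\begin{itemize}
\item $\min(\al,1)$ is the complex log canonical threshold $\lct$.
\item $\al$ does not increase under restriction to a smooth subvariety or under specialization. In particular $\al(g)\ge\al(R)$ if $g$ has order at least four and quartic part $R$.
\item Adding the square of a new variable adds $\frac12$.
\item A smooth quartic form in $j$ variables has $\al=j/4$.
\end{itemize}

\begin{lemma}\label{l:alpha}
If $g\ge0$, then $\lambda(g)\ge\al(g)$. If $F(y,z)\ge0$ with $z\in\R$, every real divisor $D$ on a resolution of $zF$ satisfies
$A(D)-\ord_Dz\ge\al(F|_{z=0})\ord_DF$.
\end{lemma}

\begin{proof}
Write $(s+1)\tilde b(s)g^s=\mathcal P(s)g^{s+1}$. Since $\mathcal P(-1)1=0$, we have $\mathcal P(s)=(s+1)\mathcal Q(s)+\sum\mathcal A_i\partial_i$. Hence $\tilde b(s)g^s=\mathcal Q(s)g^{s+1}+\sum\mathcal A_i(g^s\partial_ig)$. Pair this with a cutoff function. By Glaeser's inequality the right side is holomorphic for $\operatorname{Re}s>-\lambda-\frac12$. The integral on the left has a pole at $-\lambda$, so $\tilde b(-\lambda)=0$.

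For the second claim, apply the first to $F(y,\zeta^e)$ with $e$ odd. It shows that $|z|^{1/e-1}F^{-\sigma}$ is integrable for $\sigma<\al(F|_{z=0})$. Now let $e\to\infty$.
\end{proof}

\begin{lemma}\label{l:weights}
Let $f\ge0$ equal $W$ plus terms of higher weight, where $W$ has weight $1$ for positive rational weights $w_i$ with sum $|w|$.
\begin{itemize}
\item[(a)] If $\al_p(W)>|w|$ at every real zero $p\ne0$ of $W$, then $\lambda(f)=|w|$ and $m=0$.
\item[(b)] If $f$ has an isolated real zero, $c<|w|$, and $\al_p(W)\ge c$ at every such $p$, then $\lambda(f)>c$.
\end{itemize}
\end{lemma}

\begin{proof}
In weighted polar coordinates $f=z^eF$ with $e$ even and $F|_{z=0}=W$. Then $\int f^{-\sigma}$ is comparable to a finite sum of integrals $\int|z|^{e(|w|-\sigma)-1}F^{-\sigma}$. A real divisor gives a pole where
\[
\big(A(D)-\ord_Dz-\sigma\ord_DF\big)+e(|w|-\sigma)\ord_Dz=0.
\]
Apply Lemma \ref{l:alpha}. In (a), only $\{z=0\}$ gives a pole with $\sigma\le|w|$. In (b), $\ord_DF>0$ implies $\ord_Dz>0$, so there is no pole with $\sigma\le c$.
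\end{proof}

We also need an elementary uniform estimate. Suppose a nonnegative function has a zero with Hessian of rank $k$ and reduced germ of order $2q\le\infty$. On a fixed neighbourhood, all nearby nonnegative functions $F$ satisfy
\begin{equation}\label{e:vdc}
\vol\{F\le t\}\le C\,t^{k/2+1/(2q)}.
\end{equation}
This follows from the splitting lemma with parameters and the sublevel estimate in one variable.

\subsection{Quartic forms}

We use Green's theorem \cite{Gr} in the following form. Let $T$ be a space of forms of degree $a$ in $s$ variables. Suppose its restriction to a general $j$-dimensional subspace has codimension at least $\binom{n_a}a+\binom{n_{a-1}}{a-1}+\dots+\binom{n_i}i$, where $n_a>\dots>n_i\ge i$. Then $T$ has codimension at least the same sum with each $n_\ast$ increased by $s-j$.

In the next lemma, forms are nonnegative quartics, and their zeros are taken in projective space.

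\begin{lemma}\label{l:quartic}
\begin{itemize}
\item[(a)] Consider the forms having a real zero, with Hessian of rank $k$ and corank $s$, whose reduced quartic $R$ lies in a set of codimension $E$. They have codimension at least $1+c_s+E$. If $k\ge1$ and $R$ vanishes on a real subspace of dimension $e$, one may add $\min\{k\binom{e+1}2,\binom{e+2}3\}$.
\item[(b)] At a zero of a ternary form with $k=1$, the reduced germ is comparable to $v^4$, $v^6$, $v^8$ or $0$. These cases have codimension at least $3,5,7,7$. A zero with $k=0$ has codimension $8$.
\item[(c)] For $1\le j\le s$, the forms in $s$ variables with $\al<j/4$ at the origin have codimension at least $\binom{s-j+4}4$. Those with $\al<\frac12$ are fourth powers of linear forms. Those with $\al\le\frac12$ have codimension at least $7,22,51$ for $s=3,4,5$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In an affine chart the form is an arbitrary polynomial of degree at most four, which gives the first count. Write it as
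\[
|u|^2+2u\cdot Q(y)+R_0(y)+2u\cdot C(y)+\textstyle\sum u_iu_j\ell_{ij}(y)+\cdots,
\]
with $Q,C,\ell_{ij}$ homogeneous of degrees $2,3,1$. The reduced germ is
\begin{equation}\label{e:quintic}
R-Q\cdot C'+O(|y|^6),\qquad R=R_0-|Q|^2,\qquad C'_i=2C_i-\textstyle\sum_j\ell_{ij}Q_j,
\end{equation}
and $R,Q,C'$ are independent parameters. The quintic term vanishes wherever $R$ does. On the given subspace, either all $Q_i$ vanish, or one of the $C'_i$ is determined by the other data.

(b) The first two counts follow from (a). An isolated double point of a plane quartic has Milnor number at most $7$. Equality holds only for two conics meeting at a single point, an $8$-dimensional family of forms. The non-reduced forms $\ell^2q$ and $q^2$ have dimension $8$ and $6$, and forms in two linear variables have dimension $7$.

(c) Each inequality on $\al$ passes to restrictions, so we may apply Green's theorem to the tangent space of the set in question. In $j$ variables the forms with $\al<j/4$ are singular, so they have codimension at least $\binom44$. A binary form with $\al<\frac12$ has a triple root, and so is a fourth power by nonnegativity. A form with only such binary restrictions is a fourth power. A ternary form with $\al\le\frac12$ is non-reduced or has a quadruple point. This has codimension at least $7=\binom54+\binom33+\binom22$.
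\end{proof}

\subsection{The blow-up}

Let $f=P+P_5+P_6+\cdots$ be a minimum of corank $r$, and let $p\in\mathbb{RP}^{r-1}$ be a zero of the quartic $P$. Take $p$ as the $z$-axis and put
\begin{equation}\label{e:Z}
\tf(x,z)=z^{-4}f(zx,z)=P(x)+zP_5(x)+\cdots,\qquad Z_p(\sigma)=\int|z|^{r-1-4\sigma}\,\tf^{-\sigma}\,dx\,dz.
\end{equation}
The first pole of $\int f^{-\sigma}$ is the worst among a simple pole at $r/4$ and the first poles of the $Z_p$. The monomials $x^\alpha z^i$ with $|\alpha|\le4+i\le N$ have independent coefficients in $\tf$.

Let $I$ be the ideal of germs $h$ at $p$ with $h^2\lesssim\tf$. It contains the first derivatives of $\tf$, and $\ord_DI\ge\frac12\ord_D\tf$ for real divisors $D$.

\begin{lemma}\label{l:glaeser}
Let $f_b$ be a smooth curve of minima with the same $P$, nonnegative on a common neighbourhood. If $\partial_b\tf_b|_{b=0}=zh$, then $h$ belongs to the ideal $I$ of $f_0$.
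\end{lemma}

\begin{proof}
Write $\tf_b=P+zh_b$. Glaeser's inequality in $z$ gives $h_b(x,0)^2\lesssim P$ and $P^{1/2}\lesssim\tf_0^{1/2}+|z|$. The first estimate defines a finite-dimensional linear space of polynomials, so it also holds for the derivatives in $b$. Hence $|\partial_bh_b|+|\partial_b^2h_b|\lesssim\tf_0^{1/2}+|z|$. This proves the claim where $z^2\le\tf_0$. Elsewhere, $0\le\tf_b\le\tf_0+bzh+Cb^2z^2$, and we take $b=\pm\eps\tf_0^{1/2}/|z|$.
\end{proof}

The radius on which a minimum is nonnegative is semialgebraic. So the lemma applies to tangent vectors at general points of any family with $P$ and $p$ fixed. The next lemma turns it into a count. The degeneration to monomial ideals used here is borrowed from \cite{dFEM}.

\begin{lemma}\label{l:monomials}
Let $J$ be an ideal in $s$ variables with $\lct(J)\le c$. After permuting the variables, the monomials $y^\alpha$ satisfying
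\begin{equation}\label{e:cat}
\alpha_1+\dots+\alpha_i<i/c\qquad(1\le i\le s)
\end{equation}
are linearly independent modulo $J$. If $\lct(J)<c$, equality may be allowed in \eqref{e:cat}. If $\lct(J)\le c$ along a curve through the origin, the condition with $i=s$ may be dropped. If $s\ge2$ and $c\le(s-1)/2$, some ten monomials of degree at most five are independent modulo $J$.
\end{lemma}

\begin{proof}
Degenerate $J$ to its initial monomial ideal for a local order. The threshold does not increase \cite{DK}. By Howald's formula \cite{How}, there are $w_1\ge\dots\ge w_s\ge0$ with sum at most $\lct(J)$ such that no monomial with $w\cdot\alpha<1$ is in the initial ideal. These monomials are independent modulo $J$. Summation by parts shows that they include the stated ones. If $\lct\le c$ along a curve, the same holds in the limit along a coordinate axis, and we may take $w_s=0$ and $\sum w_i\le c$.

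For the last claim, let $s\ge3$. If $w_1<\frac12$, take all monomials of degree at most two. Otherwise discard $y_1$ and use induction. For $s=2$, take all monomials of degree at most three if $w_1<\frac13$. Otherwise $w_2\le\frac16$, and we take $y_2^i$ for $i\le5$ and $y_1y_2^i$ for $i\le3$.
\end{proof}

\subsection{Hyperplane sections}

For an isolated singularity $f$ with Jacobian ideal $J_f$, let $\vartheta(f)$ be the least $\vartheta$ with $|x|^\vartheta\lesssim|\nabla f|$ on $\mathbb C^r$. For a general flag of subspaces $L_i$ of dimension $i$, one has \cite[Corollary 1.2]{DM}
\begin{equation}\label{e:DM}
\al(f)\ge\sum_{i=1}^r\frac1{\vartheta(f|_{L_i})+1}.
\end{equation}
We also use Teissier's idealistic Bertini theorem \cite[Ch.~II]{Tei}: at a general member $f$ of a family of isolated singularities at the origin, every tangent vector lies in the integral closure $\overline{\mm J_f}$.

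\begin{lemma}\label{l:teissier}
The minima of corank $r$ with $\lambda\le(r-\delta)/4$ have $\kappa\ge106$ if $\delta=2$, $\kappa\ge390$ if $\delta=3$, and $\kappa\ge c_{4\delta+4}-c_{3\delta+3}$ if $\delta\ge4$.
\end{lemma}

\begin{proof}
Let $T$ be the tangent space at a general point $f$, and $T_a$ its space of initial forms of degree $a$. Put $a_i=\lceil\vartheta(f|_{L_i})\rceil+1$. Then $4\le a_i\le N$, since $\vartheta\le\mu$. If $T_a|_{L_i}$ contains all forms of degree $a$, Teissier's theorem and Nakayama's lemma give $\mm^a\subset\overline{\mm J_{f|L_i}}$, so $a_i\le a$. Put $e_a=\#\{i:a_i>a\}$. Green's theorem, together with \eqref{e:DM} and Lemma \ref{l:alpha}, gives
\[
\kappa\ge\sum_{a\ge4}\binom{e_a+a-1}a,\qquad\sum_{a\ge4}\frac{e_a}{a(a+1)}=\sum_i\Big(\frac14-\frac1{a_i}\Big)\ge\frac\delta4.
\]
Let $\Psi(\delta)$ be the least value of the first sum, over finitely supported sequences of integers $e_a\ge0$ satisfying the second inequality. For a multiplier $\Lambda$, the expression $\binom{e+a-1}a-\Lambda e/(a(a+1))$ is least at the largest $e$ with $a(a+1)\binom{e+a-2}{a-1}<\Lambda$, or at $e=0$ if there is none. This gives the following bounds, in which we list the $a_i>4$ of the minimizing sequence.
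\[
\begin{array}{c|l|c|l}
\Lambda&a_i&\text{first sum}&\Psi(\delta)\ge\\ \hline
700&26,9,6,5&97&175\delta-242\\
2000&45,13,8,6,5,5,5&417&500\delta-1102\\
4800&69,17,10,8,6,6,5,5,5,5&1421&1200\delta-3708
\end{array}
\]
The first two rows settle $\delta=2,3$. For $\delta\ge4$ the target is $(37x^3+42x^2+5x)/6$ with $x=\delta+1$. It equals $950$ at $\delta=4$ and $6875$ at $\delta=9$, so by convexity the last row settles $4\le\delta\le9$.

For larger $\delta$, replace $e_a$ by $\max\{0,\lfloor(e_a-1)/2\rfloor\}$. Since $\binom{2e+a}a\ge14\binom{e+a-1}a$ for integers $e\ge1$ and $a\ge4$, we get $\Psi(2\delta+2)\ge14\Psi(\delta)$. From $\delta\ge4$ to $2\delta+3$ the target grows by a factor at most $2.4^3<14$. Induction finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{t:max} and \ref{t:29}}

\subsection{Corank at most two}\label{s:two}

In corank at most one, $x^{2q}$ has type $\frac12-\frac1{2q}$ and total codimension $2q-2$. Now let $r=2$. All codimensions in this subsection are total.

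If $P$ is definite, the type is $\frac12$, in codimension $7$. If $P$ has real roots and all are double, then $\lambda=\frac12$ by Lemma \ref{l:alpha}, and $m\le1$. Since $P_5$ also vanishes at such a root, the codimension is at least $9$.

If $P=x^4$, choose the coordinate $x$ so that $f$ has no terms $x^3y^i$. The edge of the Newton polygon starting at $(4,0)$ lies on a line through $(0,2q)$, with $q\ge3$. Its polynomial is not a fourth power, so its real zeros are double. Lemma \ref{l:weights}(a) gives the type $\frac34-\frac1{2q}$. Count the monomials of degree at least two below the line, and subtract the $\lceil q/2\rceil-1$ relevant parameters of $x$. This gives codimension $3q+\lceil3q/2\rceil-2$, which is $12,16,21,25,30$ for $q=3,\dots,7$.

Order six costs $18$, and order at least eight costs $33$. If $P_6\neq0$ has no real root of multiplicity at least four, the type is $\frac23$ by Lemma \ref{l:weights}(a). There remain two cases, with the root at $x=0$. Let $c$ be the coefficient of $y^8$.
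\begin{itemize}
\item The root has multiplicity four. Then $x^2\mid P_7$, and the cost is $18+3+2=23$. If $c>0$, the weights $(3,2)/16$ give type $\frac{11}{16}$. If $c=0$, the terms $x^2y^5$, $xy^7$, $y^9$ also vanish, and the cost is $27$. For the weights $(2,1)/10$ the principal part is then $y^2Q(x,y^2)$ with $Q$ quartic. The type is $\frac7{10}$ unless $Q$ is a fourth power, which costs $30$.
\item The root has multiplicity six. Then $x^3\mid P_7$, and the cost is $18+5+3=26$. If $c>0$, the weights $(4,3)/24$ give type $\frac{17}{24}$. If $c=0$, the terms $x^3y^4$, $xy^7$, $y^9$ also vanish, and the cost is $30$.
\end{itemize}
These types and codimensions are attained by the germs comparable, in suitable coordinates, to $x^4+x^2y^2+y^6$, $x^4+y^{2q}$, $x^6+y^6$, $x^6+x^4y^2+y^8$, $x^6+x^4y^2+y^{10}$ and $x^6+y^8$. Indeed, comparability is an open condition once the terms below the Newton polygon vanish.

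\subsection{Lower corank does not compete}

\begin{proposition}\label{p:low}
Let $r\ge3$ and $1\le\delta<r$. The minima of corank $r$ and type greater than $(r+\delta)/4$ have
\[
\kappa\ge G:=c_{r+\delta+1}-c_r.
\]
\end{proposition}

\begin{proof}
Lemma \ref{l:teissier} covers $\delta=2$, $r\le5$; $\delta=3$, $r\le10$; and $\delta\ge4$, $r\le3\delta+3$. We treat the other cases. Put $j=r-\delta$. Call a germ \emph{$i$-large} if $\lambda<i/4$, or if $\delta=1$, $\lambda=i/4$ and $m\ge1$. This forces $i\ge1$.

\emph{Step 1: two blow-ups.} At $\sigma=j/4$ the weight in \eqref{e:Z} is $|z|^{\delta-1}$. If $\delta=1$, it is bounded for $\sigma\le j/4$. If $\delta\ge2$, it strictly improves integrability, because $\tf\ge|z|^N$. In both cases $\tf$ is $j$-large at some real zero $p$ of $P$.

Let $k$ be the rank of the Hessian of $\tf$ at $p$, in all $r$ variables. The reduced germ $g$ has $s=r-k$ variables and is $(j-2k)$-large. The $4$-jet of $\tf$ is free. A zero of corank $s$ costs $1+r+c_s$ conditions, and $p$ has $r-1$ parameters. So far the cost is $2+c_s$.

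Let $E(s,i)$ be the codimension of the set of quartic parts of $i$-large germs of order at least four in $s$ variables. By \eqref{e:vdc}, $E(s,1)=\binom{s+3}4$. By Lemmas \ref{l:alpha} and \ref{l:quartic}(c),
\[
E(s,i)\ge\tbinom{s-i+4}4,\quad E(4,2)\ge31\quad(\delta\ge2);\qquad
E(s,i)\ge\tbinom{s-i+3}4,\quad E(4,2)\ge22\quad(\delta=1).
\]
Since $s>j-2k$, we can blow up $g$ in the same way, and its transform is $(j-2k)$-large at a real zero of the quartic part $R$ of $g$. Let $K-k$ be the rank of the Hessian of $R$ there. Split off these $K-k$ squares. What is left is $(j-2K)$-large, and its restriction to the exceptional divisor is the reduced germ of $R$. So the reduced quartic of $R$, which has $r-K-1$ variables, obeys the same bounds as above with $i=j-2K$. We keep the notation $E$ for these bounds. Lemma \ref{l:quartic}(a) then applies to $R$.

Finally, fix $p$ and the $4$-jet of $\tf$. We may still add $zh(y)$ to $\tf$, where $h$ has terms of degree $4$ and $5$ in the coordinates $y$ of $X$. For a tangent vector of this form, Lemma \ref{l:glaeser} gives $h\in I|_X$, and $\lct(I|_X)\le2\lambda(g)$. Let $F(s,i)$ count the monomials of degree $4$ and $5$ satisfying \eqref{e:cat} with $c=i/2$, equality being allowed if $\delta\ge2$. By Lemma \ref{l:monomials}, for some $k\le K<j/2$,
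\begin{equation}\label{e:main}
\kappa\ge2+c_{r-k}+\max\big\{E(r-k,j-2k),\ 1+c_{r-K-1}+E(r-K-1,j-2K)\big\}+F(r-k,j-2k).
\end{equation}
The count $F(s,i)$ increases with $s$ and decreases with $i$. Direct counting gives $F(3,1)=14$ if $\delta=1$, and $F(5,2)=84$, $F(6,3)=23$, $F(8,4)=55$ if $\delta\ge2$.

\emph{Step 2: $\delta\ge2$.} Put $b=r+\delta$, $\Delta=\delta+K$ and $\rho=r-K=b-\Delta$. Then $\rho>\Delta$, and \eqref{e:main} implies
\[
\kappa\ge V:=3+c_\rho+c_{\rho-1}+\tbinom{\Delta+3}4.
\]
Suppose $b\ge20$. Then $\rho\ge11$, so $c_\rho+c_{\rho-1}\ge\frac13(\rho+1)^3+51$. Also $\binom{\Delta+3}4\ge\frac12(\Delta+1)^3-46$. H\"older's inequality gives $V\ge(b+2)^3/(\sqrt2+\sqrt3)^2>(b+2)^3/10$. In the cases left to us $r\ge3\delta+4$, that is, $r\ge\frac34b+1$. Hence
\[
G\le\tfrac16\big((b+3)^3-(\tfrac34b+3)^3\big)\le(b+2)^3/10.
\]

If $b\le19$, then $\delta\le3$. For $b=13,\dots,19$ the least values of $V$ are $318$, $397$, $481$, $579$, $698$, $818$, $960$. These suffice for $\delta=2$, $r\ge11$ and for $\delta=3$, $r\ge13$. In the remaining range, $V<G$ only in the following cases.
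\[
\begin{array}{c|ccccccc|cccc}
\delta&\multicolumn{7}{c|}{2}&\multicolumn{4}{c}{3}\\ \hline
r&6&7&7&8&9&9&10&11&11&12&12\\
K&1&1&2&2&2&3&3&2&3&3&4\\
G-V&35&18&45&31&5&32&9&9&51&15&29
\end{array}
\]
If $k=K$, the term $F$ covers the deficit in each column. If $k<K$, the gain $c_{r-k}-c_{r-K}$ covers it, with two exceptions where the gain is $27$. For $(r,K,k)=(6,1,0)$, use $E(4,2)\ge31$ in place of $15$. For $(r,K,k)=(7,2,1)$, add $F(6,3)=23$.

\emph{Step 3: $\delta=1$ and $r\ge4$.} Here $G=r^2+6r+7$, and $\rho=r-K\ge r/2+1$. We have $3+c_\rho+c_{\rho-1}\ge G$ if $\rho\ge9$. For $\rho\le8$, adding $E(\rho-1,j-2K)$ is enough, except when $(r,K)$ is $(8,3)$, $(6,2)$, $(5,1)$ or $(4,1)$. In these cases $G=119,79,62,47$.

If $k<K$, then \eqref{e:main} gives at least $145,84,69,45$. In the last case the reduced quartic of $R$ vanishes on a plane, and Lemma \ref{l:quartic}(a) adds three conditions.

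If $k=K$, the first entry of the maximum gives $52+70$ for $r=8$, $32+35+14$ for $r=6$, and $18+15+14$ for $r=4$. For $r=5$ we have $s=4$ and $\lambda(g)\le\frac12$, and we need $30$ conditions beyond the first $32$. We may assume $g\ne0$. Take a real divisor computing $\lambda(g)$, on a resolution dominating the blow-up of the origin.
\begin{itemize}
\item Suppose its centre is the origin. On the blow-up, with exceptional coordinate $\zeta$ and transform $\tilde g$, it satisfies $A+3\ord\zeta\le\frac12(4\ord\zeta+\ord\tilde g)$ and $\ord\zeta>0$. Lemma \ref{l:alpha} gives $\al(R)<\frac12$, which costs $31$.
\item Otherwise $\lct(I|_X)\le1$ along a curve. Lemma \ref{l:monomials} gives five monomials in each of the degrees $4$ and $5$, and the cost is $22+10$.
\end{itemize}

\emph{Step 4: $\delta=1$ and $r=3$.} Here $\lambda\le\frac12$ and $G=34$. By Lemmas \ref{l:weights}(b) and \ref{l:quartic}(c), $P=0$ or $P=x^4$. If $P=0$, then $P_5=0$ and $\kappa\ge36$. If $P=x^4$, then $x^2\mid P_5$, and the cost is $12+11$. For the weights $(\frac14,\frac16,\frac16)$ the principal part is $W=x^4+x^2A(y,z)+C(y,z)$. By Lemma \ref{l:weights}(b), $\al_p(W)<\frac12$ at a real zero $p\neq0$. This zero is quadruple, so we may take $p=(0,0,1)$. The quartic part $x^4+ax^2y^2+cy^4$ at $p$ must be a fourth power, so $y^3\mid A$ and $y^6\mid C$. This costs $3+6-1$. Finally $f(0,y,z)\ge0$ forces $y^3\mid P_7(0,y,z)$, which costs $3$. The total is $34$.
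\end{proof}

\subsection{The first degenerations in corank $r$}

\begin{proposition}\label{p:first}
Consider a semialgebraic set of minima of corank $r$ and of a fixed type $\theta\ne r/4$.
\begin{itemize}
\item[(i)] If $r=3$ and $\kappa\le13$, then $\theta$ is $(\frac34,1)$, $\frac79$, $\frac{19}{24}$, $\frac56$ or $\frac{11}{14}$, and $\kappa\ge5,8,11,11,12$ respectively.
\item[(ii)] If $r=4$, then $\kappa\ge11$. If $\theta$ exceeds $(1,1)$, $(1,2)$ or $\frac{37}{36}$, then $\kappa\ge14,18,20$ respectively.
\item[(iii)] If $r=5$, then $\kappa\ge21$. If $\theta>(\frac54,1)$, then $\kappa\ge27$.
\item[(iv)] If $r\ge6$, then $\kappa\ge c_{r+1}-c_r=(r+1)(r+4)/2$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a real zero $p$ of $P$ such that $Z_p$ determines $\theta$. Since $\theta\ne r/4$, there is a real divisor $D$ over $p$ with
\begin{equation}\label{e:div}
\ord_D\tf>0,\qquad A(D)-\ord_Dz\le\tfrac r4\ord_D\tf.
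\end{equation}
In this proof $k$ is the rank of the Hessian of $P$ at $p$, and $s=r-1-k$. Split $\tf$ as $|u|^2+g(y,z)$. Let $g_0=g(\cdot,0)$, let $R$ be its quartic part, and let $J$ be the restriction of $I$ to $X\cap\{z=0\}$. Elements of $J$ satisfy $h^2\lesssim g_0$. Lemma \ref{l:alpha}, and inversion of adjunction \cite[\S7]{Kol} applied to $I$, give
\[
\al(R)\le\al(g_0)\le(r-2k)/4,\qquad\lct(J)\le(r-2k)/2.
\]
Let $H\ge s+1$ be the rank of the polynomials of degree at most five modulo $J$. By Lemma \ref{l:glaeser}, it bounds the number of conditions on $P_5$ for fixed $P$. So
\begin{equation}\label{e:first}
\kappa\ge1+c_s+E+H\ge\tbinom{s+3}3+1+E,
\end{equation}
where $E$ counts the further conditions on $P$. If $k\ge2$ and $s\ge2$, then $H\ge10$ by Lemma \ref{l:monomials}. If $r=2k$, then $g_0=0$ and $H=\binom{s+5}5$.

\emph{The case $r\ge6$.} Lemma \ref{l:quartic}(c) gives $E\ge\binom{k+2}4$, and $k\le s+1$. The last expression in \eqref{e:first} then reaches $(r+1)(r+4)/2$ for $s\ge11$ through its first term alone. For $s\le10$ it does so except in the cases below, where we display bounds for $(1+c_s)+E+H$.
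\[
\begin{array}{c|c|l|l}
r&\text{needed}&\multicolumn{2}{l}{\text{bounds}}\\ \hline
6&35&k=2:\ 17+8+10&k=3:\ 8+6+21\\
7&44&k=2:\ 31+4+10&k=3:\ 17+12+30\\
8&54&k=3:\ 31+22+10&k=4:\ 17+15+56\\
9&65&k=3:\ 51+5+10&k=4:\ 31+31+10\\
10&77&k=4:\ 51+51+10&k=5:\ 31+35+126
\end{array}
\]
The values of $E$ come from Lemma \ref{l:quartic}(c), with two additions. For $r=6$, Lemma \ref{l:quartic}(a) adds at least one condition when $R=\ell^2q$ or $R=0$. For $(r,k)=(7,2)$, the surface $R=0$ has a complex singular point with $\lct\le\frac34$. Its Hessian there has rank at most one, which costs $4$. The value $H\ge30$ comes from \eqref{e:cat} with $s=3$ and $c=\frac12$.

\emph{A dichotomy for $r\le5$.} Say we are in Case I if $\partial_z^2g(0)>0$, and in Case II otherwise. In Case II, $g$ has order at least four. This gives $\binom{s+3}2$ conditions on $P_5,P_6,P_7$, which may replace $H$.

Put $\nu=r-4\sigma$ and $\tau=\sigma-\frac12$. If $k=1$ and $\tau>0$, integration in $u$ gives $Z_p\asymp\int|z|^{\nu-1}g^{-\tau}$. Suppose moreover that $r\le4$ and that we are in Case I. Then $g\asymp(z-\psi(y))^2+g'(y)$ with $g'\ge0$. Divide the $z$-integral into the regions where $|z|$ is much smaller than, comparable to, or much larger than $g_0^{1/2}$. In the middle region use $g\gtrsim(z-\psi)^2$ and $1-2\tau\ge\nu/2$. For $(r+1)/6+\eps<\sigma<r/4$ we get
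\begin{equation}\label{e:caseI}
Z_p(\sigma)\asymp\frac1{r-4\sigma}\int g_0^{(r+1)/2-3\sigma}\,dy.
\end{equation}
If $g_0=0$, then $g\asymp z^2$ and the first pole is simple, at $(r+1)/6$.

We also note the following. If \eqref{e:vdc} holds for $\tf(\cdot,z)$ with exponent $r/4$, then $Z_p\lesssim\nu^{-2}$, so $\theta\le(r/4,1)$.

\emph{The case $r=3$.} Let $k=1$, so that $g_0\asymp v^{2q}$ with $q=2,3,4,\infty$. By Lemma \ref{l:quartic}(b), $P$ costs $3,5,7,7$, and $H\ge2,3,4,6$. In Case I, \eqref{e:caseI} gives the types $(\frac34,1),\frac79,\frac{19}{24},\frac56$.

In Case II with $q=2$, we have $\theta\le(\frac34,1)$. In Case II with $q\ge3$, the quartic part of $g$ is divisible by $z^2$, so there are seven conditions beyond those on $P$. Thus $\kappa\ge12$. Moreover $\kappa\ge14$ if $q\ge4$, or if the coefficient of $v^2z^2$ vanishes, since that of $vz^3$ then vanishes too. Otherwise give $v,z$ the weights $1,2$. The principal part of $g$ is $v^2(av^4+a'v^2z+a''z^2)$ with $a,a''>0$. Its real zeros are double and lie off $z=0$. By \eqref{e:vdc}, the first pole is simple and is given by $1+2\nu=6\tau$. So $\lambda=\frac57$ and $\theta=\frac{11}{14}$.

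Let $k=0$. Then $P$ is a binary form, and $\kappa\ge8+3$. Case II costs $18$. A real linear factor of $P$ costs $9+7$. Otherwise, for the weights $(\frac14,\frac14,\frac16)$, the principal part of $f$ is $c(z^3-\psi)^2+R'$. Here $c>0$, and $\psi,R'$ are binary forms of degrees $2,4$. The case $R'=0$ costs $11+5$. If $R'\neq0$, the real zeros have $z\ne0$ and $\al\ge\frac34$, so $\theta=\frac56$ by Lemma \ref{l:weights}(a).

\emph{The case $r=4$.} If $k=0$, then $\kappa\ge21$. If $k=2$, then $g_0=0$, so $\kappa\ge3+2+6=11$, and $\theta\le(1,1)$.

Let $k=1$, so that $\kappa\ge8+3$. Case II costs $8+10$. In that case, a real root of $R$ gives one more condition on $R$ and one on the term of $g$ linear in $z$, so $\kappa\ge20$. If $R$ has no real root, then $\al_p(P)\ge1$, so $\beta=1$. In Case I we use \eqref{e:caseI}, with $y=(v,w)$.
\begin{itemize}
\item If $R$ is definite, then $\theta=(1,1)$.
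\item If $R$ has real roots and all are double, then $\lambda(g_0)=\frac12$ and $m(g_0)\le1$, so $\theta\le(1,2)$. Here $E\ge2$ and $H\ge4$, so $\kappa\ge14$.
\item If $R=0$, then $\kappa\ge8+8+6$.
\item If $R=v^4$, then $v^2$ divides $QC'$ in \eqref{e:quintic}. So $E\ge3+2$ and $H\ge5$, and $\kappa\ge18$. The principal part of $g_0$ is $v^4+av^2w^3+a'w^6$. If $a'>0$, then $\lambda(g_0)=\frac5{12}$ and $m(g_0)=0$ by Lemma \ref{l:weights}(a), so $\theta=\frac{37}{36}$.
\end{itemize}
It remains to consider $a'=0$, where $g_0\lesssim v^4+w^8$ and $H\ge6$. If $Q(0,1)\ne0$, then $a'=0$ is a further condition, on the coefficient of $u^2w^2$ in $P$. If $Q(0,1)=0$, then $P$ vanishes on the $w$-axis, and $H\ge8$. In both cases $\kappa\ge20$.

\emph{The case $r=5$.} If $k=0$, then $\kappa\ge36$. If $k=2$, then $R=0$ or $R=v^4$. The first costs $8+(5+4)+10=27$. The second costs $8+(3+1)+10=22$ and gives $\theta\le(\frac54,1)$.

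Let $k=1$, so that $\kappa\ge21$. Case II costs $17+15$. In Case I, give $y,z$ the weights $1,2$. The principal part of $g$ is $W=c(z-\psi)^2+R'$, with $\psi,R'$ ternary forms of degrees $2,4$. If $R=W(\cdot,0)$ has a real projective zero with Hessian of rank at most one, then $E\ge3+1$ and $H\ge4+2$, so $\kappa\ge27$. If $R'$ has a quadruple point, then $\kappa\ge21+8$. Otherwise $W$ has Hessian of rank at least two at each real zero other than the origin, and at zeros on $z=0$ this holds in the variables $y$. In weighted polar coordinates, the radial integral is $\int\varrho^{3\nu-1}d\varrho$. The angular one is $O(1/\nu)$ by \eqref{e:vdc}, since $\tau\le\frac34$. Hence $\theta\le(\frac54,1)$.
\end{proof}

\subsection{Examples and conclusion}\label{s:examples}

Positive definite quartic parts give the type $r/4$ with $\kappa=0$. For the other types, start from one of the forms $P$ below, in which $P^\ast=(zu+w^2)^2+u^2(u^2+w^2)$. Each has the $z$-axis as its only real zero.
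\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|c|c}
r&P&g_0\asymp&\kappa&\text{type}\\ \hline
\ge3&z^2u^2+u^4+|y|^4&|y|^4&(1+c_{r-2})+(r-1)&(r/4,1)\\
3&P^\ast&w^6&5+3&7/9\\
3&(zu+w^2)^2+u^4&w^8&7+4&19/24\\
3&v^4+w^4&v^4+w^4&8+3&5/6\\
4&P^\ast+v^4+v^2w^2&v^4+v^2w^2+w^6&10+4&(1,2)\\
4&P^\ast+v^4&v^4+w^6&13+5&37/36
\end{array}
\]
The nearby forms with a zero of the same kind are nonnegative, and the first summand of $\kappa$ is their codimension. In the third row they are the pairs of conics of Lemma \ref{l:quartic}(b). In the other rows the conditions counted above are independent equations; for those involving $P^\ast$, this is because $Q(0,1)\neq0$, or $Q\ne0$ when $s=1$, in \eqref{e:quintic}. The second summand is the codimension of the linear space of $P_5$ with $P_5^2\lesssim P$ on the unit sphere.

Take $P_5$ small in this space and $P_6$ close to $|x|^6$. Then $f\asymp P+|x|^6$, so $Z_p\asymp(r-4\sigma)^{-1}\int P^{r/2-3\sigma}$, and this gives the stated type. Finally, near $P^\ast+z^4w^2+z^8$, the twelve conditions found in Case II give $\tf\asymp u^2+w^6+w^2z^2+z^4$ in suitable coordinates, which has type $\frac{11}{14}$.

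\begin{proof}[Proof of Theorems \ref{t:max} and \ref{t:29}]
If $n\le29$, only coranks up to three occur. Section \ref{s:two}, Proposition \ref{p:first}(i) and the examples give Theorem \ref{t:29}, and with it this range of Theorem \ref{t:max}.

Let $c_b\le n<c_{b+1}$ with $b\ge4$. Coranks above $b$ do not occur. A corank $r\le b/2$ gives $\beta<b/4$. For $b/2<r<b$, Proposition \ref{p:low} with $\delta=b-r$ excludes all types greater than $b/4$. So the largest type is the largest one in corank $b$ with $\kappa\le n-c_b$. Proposition \ref{p:first} and the examples identify it.
\end{proof}

\section{Proof of Theorems \ref{t:list} and \ref{t:sr}}

\subsection{Genericity}

Let $l=n$ if $q_1$ is fixed, and $l=2n$ otherwise. Consider $N$-jets in $n-1$ variables, modulo constants. Let $\Sigma$ be the closure of the set of critical jets that have $\mu>N-2$, or are minima with a type outside $\Ss_l$. By the splitting lemma, $\Sigma$ has codimension greater than $n-1+l$. It is semialgebraic and invariant under coordinate changes. By Lemma \ref{l:heat}, it suffices to show that generically no $f_\gamma$ has its jet in $\Sigma$.

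Fix a metric, a strongly normal minimizer $\gamma$, and a transversal $S$ at its midpoint $z_0$. For $\metr_\eps=e^{2\eps\phi}\metr$, the first variation of $d(q_1,z)$ is the integral of $\phi$ along the geodesic from $q_1$ to $z$. These geodesics foliate a neighbourhood of a point of $\gamma$ just before $z_0$. Taking $\phi$ supported there, we can make the first variation of $\Phi|_S$ any given germ. So finitely many functions $\phi_i$ make
\[
(\eps,z,q_1,q_2)\longmapsto j^N_z\big(\Phi_\eps|_S\big),\qquad\metr_\eps=e^{2\sum\eps_i\phi_i}\metr,
\]
a submersion in $\eps$ at the base point.

Here we define $\Phi_\eps$ by the lengths of nearby normal geodesics. It makes sense, and the submersion property holds, for $(z,q_1,q_2)$ in a compact neighbourhood and for all metrics in a neighbourhood $\mathcal U$ of $\metr$ in the compact-open $C^\infty$ topology. The point $z$ and the moving endpoints have $n-1+l$ parameters. By Sard's theorem, for almost every small $\eps$ the image misses $\Sigma$. So the metrics in $\mathcal U$ whose image meets $\Sigma$ form a relatively closed set that is nowhere dense in the Whitney topology.

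The space of metrics, initial points and initial covectors is second countable for the compact-open topology. Countably many of these neighbourhoods therefore cover all strongly normal minimizers of all metrics. This proves genericity.

On a closed Riemannian manifold, short minimizers have nondegenerate $f_\gamma$, uniformly for nearby metrics. A limit of the other minimizers is a minimizer, and $\Sigma$ is closed. So the condition is also open.

\subsection{Realization}

\begin{lemma}\label{l:prescribe}
Let $\gamma$ be a strongly normal minimizer, $S$ a transversal at its midpoint $z_0$, and $f\ge0$ a smooth germ on $S$ vanishing only at $z_0$. There is a compactly supported conformal change of the metric, trivial near the second half of $\gamma$, after which $\gamma$ is the only minimizer and $f_\gamma=f$.
\end{lemma}

\begin{proof}
Near $z_0$, solve $|\nabla u_1|=1$ with $u_1|_S=L-d_2+f$ and $du_1=dd_1$ at $z_0$. The problem is noncharacteristic, and $u_1$ agrees with $d_1$ to first order along $\gamma$. Take a thin tube around $\gamma$, cut in two by $S$. On its first half, use a cutoff to define a function $u$ equal to $u_1$ near $S$, and to $d_1$ from $q_1$ until shortly before $S$. The transition region lies at a distance at least $c>0$ from $S$, with $c$ independent of the thickness of the tube. Along $\gamma$ we have $|\nabla u|=1$.

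Let $\metr'=\varrho\metr$, where $\varrho\ge|\nabla u|^2$ on the transition region and $\varrho\ge1$ elsewhere, with equality near $\gamma$. Take $\varrho=1$ outside the tube, and so large on a shell just inside its boundary that curves of length at most $L$ from $q_1$ cannot leave.

Consider a curve from $q_1$ to $q_2$ in the tube, and let $z$ be its first point on $S$. Up to $z$ its length is at least $u(z)=L-d_2(z)+f(z)$. If the rest avoids the transition region, the rest has length at least $d_2(z)$. If not, the total length exceeds $L+c$ for a thin tube. So the length is at least $L$, with equality only for $\gamma$. The normal geodesics from $q_1$ to $S$ near $\gamma$ are the gradient curves of $u$, and those from $S$ to $q_2$ are unchanged. Hence $f_\gamma=f$.
\end{proof}

Now let $B\subset\J_r$ be a semialgebraic set of minima, invariant under coordinate changes, of total codimension $c\le n$. Let $\widehat B$ be the set of jets in $n-1$ variables whose reduced germ lies in $B$. We construct a metric for which $(z,q_2)\mapsto j^N_z(\Phi|_S)$ meets $\widehat B$ transversally. The case $r=0$ is immediate, so let $r\ge1$.

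By \cite[Ch.~5]{ABR}, some geodesic from $q_1$ is ample at every time. Ampleness depends only on the curve and on $\D$, is stable under small smooth perturbations, and implies strong normality. Let $\gamma$ be a short minimizing arc of this geodesic.

Choose a basis of $T_{q_2}M$ consisting of $\dot\gamma$, an orthonormal basis of its orthogonal complement in $\D$, and further vectors annihilated by the final covector of $\gamma$. The derivatives of $\Phi|_S$ with respect to $q_2$ in this basis are functions $\xi_0,\dots,\xi_{n-1}$ on $S$. Since $z_0$ is not conjugate to $q_2$, the functions $\xi_1,\dots,\xi_{n-1}$ are coordinates centred at $z_0$. Also
\[
\xi_0=\big(1-\xi_1^2-\dots-\xi_{k_0-1}^2\big)^{1/2},\qquad k_0=\operatorname{rank}\D\ge2.
\]
Lemma \ref{l:prescribe} does not change these functions.

Let $g$ be a general point of $B$, in the variables $\xi'=(\xi_1,\dots,\xi_r)$. By Teissier's theorem, $T_gB\subset\overline{\mm J_g}$. No nonzero directional derivative of $g$ lies in $\overline{\mm J_g}$. Indeed, on a complex curve where $r-1$ complementary derivatives vanish, it is nonzero and generates $J_g$. So
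\[
\mathcal N=\mm\big/\big(T_gB+\langle\partial_1g,\dots,\partial_rg\rangle+\mm^{N+1}\big)
\]
has dimension $\binom{r+3}3-1+\kappa-r=c$. The classes of elements of $\mm^2$ with traceless quadratic part form a subspace of dimension $c-r-1\le n-1-r$. Choose $\varphi_{r+1},\dots,\varphi_{n-1}\in\mm^2$ spanning it, and apply Lemma \ref{l:prescribe} to
\[
f=g(\xi')+\sum_{i>r}\big(\xi_i-\varphi_i(\xi')\big)^2.
\]
The first variation of the reduced germ is the restriction of the variation of $f$ to $X=\{\xi_i=\varphi_i\}$. On $X$, the functions $\xi_i$ with $i\ge1$ give the linear forms and the $\varphi_i$. The function $\xi_0-1$ gives an element of $\mm^2$ whose quadratic part has nonzero trace. Together they span $\mathcal N$, and this is the required transversality.

The intersection persists for all nearby metrics, at some point $(z,q_2')$. Since $g$ is general, the radius on which a jet of $\widehat B$ dominates a fixed multiple of $|\xi|^N$ is locally bounded below. So $z$ is the only minimum point of $\Phi|_S$ on a fixed neighbourhood of $z_0$. By compactness, all minimizers from $q_1$ to $q_2'$ are close to $\gamma$. Hence there is exactly one. It passes through $z$ and is ample, and its reduced germ lies in $B$. Taking for $B$ the minima of a given type in $\Ss_n$, and applying Lemma \ref{l:heat}, completes the proof of Theorems \ref{t:list} and \ref{t:sr}. \qed

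\section{Proof of the complementary results}

\subsection{Proof of Theorem \ref{t:top}}

The existence statements follow from Section \ref{s:examples}. For the exclusion, suppose that $\lambda(\tf)\le j/4$ at a point where the Hessian of $\tf$ has rank $k$, with $r-j+k\ge1$. Step 1 of the proof of Proposition \ref{p:low}, with non-strict inequalities, gives for some $K\ge k$
\begin{equation}\label{e:weak}
\kappa\ge2c_{r-K-1}+\tbinom{r-j+K+2}4.
\end{equation}

Suppose $r<b$ and $\beta\ge b/4$. Then \eqref{e:Z} provides such a point with $j=2r-b$. With $\Delta=b-r+K$, the total codimension is at least $3c_{b-\Delta-1}+\binom{\Delta+2}4$. For large $b$ this exceeds $2c_b$: use the first term if $\Delta\le b/10$, and the second otherwise.

Suppose $r\ge b$ and the type is not $r/4$. Take $D$ as in \eqref{e:div}. We claim that $\lambda(\tf)\le(r+2)/4$. This is clear if $\ord_Dz\le\frac12\ord_D\tf$. Otherwise $\ord_DP=\ord_D\tf$, because $|\tf^{1/2}-P^{1/2}|\lesssim|z|$. Then $|z|^{\eps-1}P^{-\sigma}$ fails to be integrable for $\sigma>r/4$ and small $\eps$, so $\lambda_p(P)\le r/4$. The claim follows from $\tf\lesssim P+z^2$.

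If $k\le2$, then $\kappa\ge2+c_{r-2}$. If $k\ge3$, then \eqref{e:weak} gives $\kappa\ge2c_{r-K-1}+\binom K4$, which exceeds $c_{r-2}$ for large $r$ by the same division into cases. So the total codimension always exceeds $c_b+c_{b-2}$. \qed

\subsection{Proof of Proposition \ref{p:unif}}

Let $B$ be the set of minima of corank three whose quartic part is the square of a definite quadratic form. Its total codimension is $16+9=25$. The construction of Section 5 gives an open set of metrics whose family meets $\widehat B$ transversally. The reduced $4$-jets of $B$ form the orbit of $|x|^4$. By transversality, moving $q_2$ and changing coordinates therefore produces every nearby reduced $4$-jet. For small $\eps$ we can thus arrange
\[
\Phi|_S=\mathrm{const}+|u|^2+(|x|^2-\eps^2)^2+O(|x|^5),\qquad x\in\R^3,
\]
in uniformly smooth coordinates. Put $t=\eps^5$. On the shell $\big||x|-\eps\big|\le\eps^{3/2}$, the reduced function is within $O(t)$ of its minimum. The volume of this shell is comparable to $t^{7/10}$. Formula \eqref{e:mol} then gives the lower bound, with exponent $\frac32-\frac7{10}=\frac45$. \qed

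\end{document}
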